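\documentclass[a4paper,12pt]{article}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[small]{titlesec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\rrel}{\mathcal{R}}
\newcommand{\lrel}{\mathcal{L}}
\newcommand{\jrel}{\mathcal{J}}
\newcommand{\hrel}{\mathcal{H}}
\newcommand{\drel}{\mathcal{D}}
\newcommand{\krel}{\mathcal{K}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title{Ideals and finite Green index: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the results of Gray, Maltcev, Mitchell and
Ru\v{s}kuc on the transfer of stability, $\jrel=\drel$, having finitely many
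ideals, and minimal conditions between a semigroup and a subsemigroup of
finite Green index. The proof also unifies their two theorems on
$\jrel=\drel$ in the presence of regularity.
\end{abstract}

\section{Introduction}

Green index, introduced by Gray and Ru\v{s}kuc \cite{GR}, measures how far a
subsemigroup is from the semigroup containing it. It is finite for subgroups
of finite index in groups, and also for subsemigroups of finite Rees index,
that is, with finite complement. Gray, Maltcev, Mitchell and Ru\v{s}kuc
\cite{GMMR} showed that finite Green index ties the two ideal structures
closely together, and so answered questions from \cite{Ruskuc}. Their
principal results, Theorems 3.2, 4.1, 5.1, 6.1 and 6.4 of \cite{GMMR}, can be
collected into one statement.

\begin{mainthm}
Suppose that $T$ is a subsemigroup of finite Green index in a semigroup $S$.
\begin{enumerate}
\item Each of the following holds in $S$ if and only if it holds in $T$:
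right, left and two-sided stability; having finitely many ideals; $\min_R$;
$\min_J$.
\item If $\jrel=\drel$ holds in $T$, then it holds in $S$.
\end{enumerate}
\end{mainthm}

In \cite{GMMR} each property has its own argument. Miller
\cite[Theorems 4.6 and 5.4]{Miller} has since given proofs for the one-sided
minimal conditions and for stability, in the setting of biacts. We know of no
later proofs of the other parts.

Our purpose is to derive the whole theorem from two facts. The first is that
every long descending chain in $S$ has two terms which already descend with
respect to $T$ (Lemmas \ref{one} and \ref{two}). The second is that
instability happens inside $T$: if two $\jrel$-related elements of $S$ are
strictly comparable in the $\rrel$-order, then they belong to a single
unstable $\jrel$-class of $T$ (Lemma \ref{key}). This removes the need to
distinguish cases according to which multipliers lie in $T$, and Ramsey's
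Theorem is no longer used. Table~\ref{summary} compares the two treatments.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{30mm}|p{56mm}|p{34mm}|}\hline
Property & Proof in \cite{GMMR} & Proof here\\ \hline\hline
stability & two lemmas, then a computation for each direction
 & Theorem \ref{stable}\newline (Lemmas \ref{key}, \ref{down})\\ \hline
$\jrel=\drel$, $T$ to $S$ & four further lemmas on quadruples of multipliers
 & Theorem \ref{JD}\newline (no further lemma)\\ \hline
$\jrel=\drel$, $S$ to $T$,\newline with regularity
 & two further lemmas and two theorems, one needing four cases with subcases
 & Theorem \ref{regular}\newline (no further lemma)\\ \hline
finitely many\newline ideals & finite Ramsey Theorem, three cases
 & Theorem \ref{ideals}\newline (Lemma \ref{two})\\ \hline
$\min_R$, $\min_J$ & separate proofs; a further lemma and the infinite Ramsey
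 Theorem for $\min_J$
 & Theorem \ref{min}\newline (no further lemma)\\ \hline
\end{tabular}
\caption{The two treatments compared.}\label{summary}
\end{table}

Section \ref{secindex} fixes notation and proves a pigeonhole lemma used
throughout. We then treat stability (Section \ref{secstable}), $\jrel=\drel$
(Section \ref{secJD}), the number of ideals (Section \ref{secideals}) and
minimal conditions (Section \ref{secmin}). Only the basic properties of
Green's relations \cite[Chapter 2]{Howie} are assumed; all other citations
are for attribution. We do not revisit the three further conditions studied
in Sections 7--9 of \cite{GMMR}.

\section{Relative Green's Relations and Chains}\label{secindex}

From now on $T$ is a subsemigroup of $S$. We adjoin one new identity element
to both, so that $1\in T$. This adds a singleton class at the top of each of
Green's orders, and affects neither $S\setminus T$ nor any of the properties
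we consider. For $U\in\{S,T\}$ and $a,b\in S$ put
\[
a\leq_\rrel^U b\Leftrightarrow a\in bU,\qquad
a\leq_\lrel^U b\Leftrightarrow a\in Ub,\qquad
a\leq_\jrel^U b\Leftrightarrow a\in UbU.
\]
These preorders determine equivalences $\rrel^U$, $\lrel^U$, $\jrel^U$, and
partial orders on their classes $R_a^U$, $L_a^U$, $J_a^U$. Let
$\hrel^U=\rrel^U\cap\lrel^U$ and $\drel^U=\rrel^U\vee\lrel^U$. The relation
$\rrel^U$ is a left congruence, and $\lrel^U$ is a right congruence.

For $U=S$ these are Green's relations on $S$. For $U=T$ they are the
\emph{relative} Green's relations of Wallace \cite{Wallace}. A relative class
which meets $T$ is contained in $T$, and is an ordinary Green's class of $T$.

The subsemigroup $T$ has \emph{Green index} $n$ if $S\setminus T$ consists of
$n-1$ classes of $\hrel^T$. \emph{For the rest of the paper we assume that
$T$ has finite Green index $n$ in $S$.} In particular, $S\setminus T$ meets
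at most $n-1$ classes of each of the above equivalences.

The pigeonhole argument in the next lemma also appears in the proof of
\cite[Theorem 4.6]{Miller}; for part (ii) compare \cite[Proposition 10]{GR}.

\begin{lemma}\label{one}
The following statements and their left-right duals hold.
\begin{enumerate}
\item If $x_0\geq_\rrel^S x_1\geq_\rrel^S\dots\geq_\rrel^S x_n$, then
$x_i\geq_\rrel^T x_j$ for some $i<j$.
\item Each $\rrel^S$-class contains at most $n$ classes of $\rrel^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $x_j=x_0s_j$ for $1\leq j\leq n$. If some $s_j$ is in $T$, take
$i=0$. Otherwise $s_i\,\rrel^T s_j$ for some $i<j$, and then
$x_i\,\rrel^T x_j$.

(ii) Any $n+1$ distinct $\rrel^T$-classes can be listed so that none lies
below an earlier one. If they were in one $\rrel^S$-class, their
representatives would contradict (i).
\end{proof}

\section{Stability}\label{secstable}

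Stability goes back to Koch and Wallace \cite{KW}; its variants are surveyed
in \cite{EH}. We use the same notion as \cite{GMMR}.

\begin{definition}\label{defstable}
A $\jrel$-class $J$ of a semigroup is \emph{right stable} if some element of
$J$, or equivalently every element of $J$, is $\leq_\rrel$-minimal in $J$.
\emph{Left stable} is the dual notion, and \emph{stable} means both. A
semigroup has one of these properties when all its $\jrel$-classes do.
\end{definition}

The equivalence of `some' and `every' is due to Munn \cite[Lemma 2.2]{Munn}.
To verify it, let $c$ be minimal in $J$, let $a,as\in J$, and write $a=ucv$.
Both $cv$ and $cvs$ lie in $J$, so both are $\rrel$-related to $c$.
Multiplying $cv\,\rrel\,cvs$ on the left by $u$ gives $a\,\rrel\,as$.

\begin{thm}\label{stable}
Each of right, left and two-sided stability holds in $T$ if and only if it
holds in $S$.
\end{thm}

We prove one lemma for each direction, and both will serve again in
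Section~\ref{secJD}. The first is the main step of the paper. Its proof uses
two devices from \cite[Section 3]{GMMR}: a sequence of inequivalent elements
eventually lies in $T$, and a power of a left multiplier can be exchanged for
an element of $T$. What we add is that, for a strictly comparable pair, they
put the pair and all the necessary multipliers into $T$ at once. The nearest
statement in \cite{GMMR} is Lemma 4.9, which concerns elements already known
to lie in $T$ and to be $\drel^S$-related.

\begin{lemma}\label{key}
Let $a,b\in S$ satisfy $a\,\jrel^S b$ and $bS\subsetneq aS$. Then $a$ and $b$
belong to $T$, they lie in the same $\jrel$-class of $T$, and this class is
not right stable.
\end{lemma}

\begin{proof}
Write $b=av$ and $a=xbw$, and put $y=vw$. Then $a=xay$, so $a=x^kay^k$ for
all $k\geq0$. We have
\begin{equation}\label{strict}
ay^kS\supsetneq ay^kvS\supseteq ay^{k+1}S\qquad(k\geq0),
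\end{equation}
since equality in the first place, multiplied on the left by $x^k$, would
give $aS=bS$. Thus neither of the sequences $(ay^k)_{k\geq1}$ and
$(ay^kv)_{k\geq1}$ has two $\rrel^S$-related terms. The same is then true of
$(y^k)$, $(y^kv)$ and $(wy^{k-1})$, because left multiplication by $a$, $a$
and $b$ respectively turns each into one of those two. As $S\setminus T$
meets only finitely many $\rrel^S$-classes,
\begin{equation}\label{inT}
ay^k,\ y^k,\ y^kv,\ wy^{k-1}\in T\qquad\text{for all large }k.
\end{equation}

The dual of Lemma \ref{one}(i), applied to $1,x,\dots,x^n$, gives
$x^{i+d}=tx^i$ for some $i\geq0$, $d\geq1$ and $t\in T$. Hence
\[
a=x^{i+d}ay^{i+d}=t(x^iay^i)y^d=tay^d,
\]
and so $a=t^may^{md}$ for every $m\geq1$. Choose $m$ so that \eqref{inT}
holds for $k=md$. Then
\[
a=t^m\cdot ay^k,\qquad b=t^m\cdot a\cdot y^kv,\qquad
a=t^m\cdot b\cdot wy^{k-1}.
\]
The first equation shows that $a\in T$, and the other two that $b\in J_a^T$.
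Since $y^k\in T$, the first also shows that $ay^k\in J_a^T$, while
$ay^kT\subsetneq aT$ by \eqref{strict}. So $J_a^T$ is not right stable.
\end{proof}

\begin{lemma}\label{down}
If $a\in T$ and $J_a^S$ is right stable, then $J_a^T$ is right stable.
\end{lemma}

\begin{proof}
Right stability of $J_a^S$ gives $J_a^T\cap aT\subseteq R_a^S$. By Lemma
\ref{one}(ii), the set $J_a^T\cap aT$ therefore consists of finitely many
$\rrel^T$-classes. A minimal one among them is minimal in $J_a^T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
If $S$ is right stable, so is $T$, by Lemma \ref{down}. If $S$ is not right
stable, it contains a pair as in Lemma \ref{key}, and so $T$ is not right
stable. Duality gives the other two assertions.
\end{proof}

\section{\boldmath The Equality $\jrel=\drel$}\label{secJD}

Part (ii) of the Main Theorem needs no further preparation.

\begin{thm}\label{JD}
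If $\jrel=\drel$ holds in $T$, then it holds in $S$.
\end{thm}

\begin{proof}
Let $a\,\jrel^S b$ and write $b=uav$, so that $av\in J_a^S$. By Lemma
\ref{key}, either $a\,\rrel^S av$, or $a$ and $av$ lie in one $\jrel$-class of
$T$, which by hypothesis is a $\drel$-class of $T$. Either way
$a\,\drel^S av$. Dually $av\,\drel^S uav=b$.
\end{proof}

The converse can fail even when $|S\setminus T|=1$ \cite[Example 4.6]{GMMR}.
It is proved in \cite[Theorems 4.7 and 4.8]{GMMR} when $T$ is regular, and
when $S$ is regular and $S\setminus T$ is finite; the authors remark that
they did not find a common generalisation. The lemmas of Section
\ref{secstable} supply one.

\begin{thm}\label{regular}
Suppose that every element of $T$ is regular in $S$. If $\jrel=\drel$ holds
in $S$, then it holds in $T$.
\end{thm}

\begin{proof}
Let $a,b\in T$ with $a\,\jrel^T b$, and put $J=J_a^S$. If $J$ is stable, then
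so is $J_a^T$, by Lemma \ref{down} and its dual. Writing $b=uav$ with
$u,v\in T$, we have $av\in J_a^T$, and so $a\,\rrel^T av\,\lrel^T b$.

Otherwise we may assume by duality that $J$ is not right stable. Then no
element of $J$ is $\leq_\rrel^S$-minimal in $J$, so $J\subseteq T$ by Lemma
\ref{key}. Every $z\in J$ is therefore regular in $S$, and has an inverse
$z'$, with $zz'z=z$ and $z'zz'=z'$. These equations give $z'\in J\subseteq T$.
If now $c\in J\cap zS$, then $c=z\cdot z'c\in zT$ (a standard step; see
\cite[Lemma 3]{EH}). Hence $\rrel^S$ and $\rrel^T$ agree on $J$, and dually so
do $\lrel^S$ and $\lrel^T$. Since $J$ is a $\drel^S$-class, it follows that
$a\,\drel^T b$.
\end{proof}

\section{The Number of Ideals}\label{secideals}

Ideals are unions of $\jrel$-classes, and distinct $\jrel$-classes generate
distinct ideals. So the next theorem is a matter of counting $\jrel$-classes.

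\begin{thm}\label{ideals}
The number of ideals of $T$ is finite if and only if the number of ideals of
$S$ is finite.
\end{thm}

We need the two-sided form of Lemma \ref{one}, which comes from using that
lemma once on each side. The labelling in the proof is the one familiar from
Seidenberg's proof \cite{Seidenberg} of the Erd\H{o}s--Szekeres theorem on
monotone subsequences.

\begin{lemma}\label{two}
The following statements hold.
\begin{enumerate}
\item If $x_0\geq_\jrel^S x_1\geq_\jrel^S\dots\geq_\jrel^S x_{n^2}$, then
$x_i\geq_\jrel^T x_j$ for some $i<j$.
\item Each $\jrel^S$-class contains at most $n^2$ classes of $\jrel^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Accumulating the multipliers along the chain, write $x_k=p_kx_0q_k$ with
$p_{k+1}\in Sp_k$ and $q_{k+1}\in q_kS$. Label each index $k$ by the greatest
$m$ for which there are indices
\[
k_1<\dots<k_m=k\quad\text{with}\quad
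q_{k_1}T\supseteq\dots\supseteq q_{k_m}T.
\]
If $i<j$ and $q_j\in q_iT$, then $j$ has a larger label than $i$. So by Lemma
\ref{one}(i) no label occurs more than $n$ times. There are $n^2+1$ indices,
so some label exceeds $n$, giving $n+1$ indices along which the sets $q_kT$
descend. Among these, the dual of Lemma \ref{one}(i) finds $i<j$ with
$p_j\in Tp_i$. Then $x_j\in Tp_ix_0q_iT=Tx_iT$.

(ii) Otherwise, list $n^2+1$ of the $\jrel^T$-classes so that none lies below
an earlier one. Their representatives contradict (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}]
Lemma \ref{two}(ii) gives $|T/\jrel|\leq n^2|S/\jrel|$. In the other
direction, at most $n-1$ of the $\jrel$-classes of $S$ meet $S\setminus T$,
and each of the others contains a $\jrel$-class of $T$. Hence
$|S/\jrel|\leq|T/\jrel|+(n-1)$.
\end{proof}

Where we have $n^2$, the argument in \cite{GMMR} uses the Ramsey number
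$R(Q,Q,Q)$ with $Q=(n-1)^2+2$. The bound $n^2$ cannot be lowered.

\begin{example}
Let $G$ be a group of order $n$ with identity $e$. Extend its multiplication
to $S=G\sqcup(G\times G)\sqcup\{0\}$ by $g(h,k)=(gh,k)$ and $(h,k)g=(h,kg)$,
all remaining products being $0$. Then $T=\{e\}\cup(G\times G)\cup\{0\}$ has
Green index $n$, and the $\jrel$-class $G\times G$ of $S$ splits into $n^2$
singleton $\jrel$-classes of $T$.
\end{example}

\section{Minimal Conditions}\label{secmin}

Let $\krel$ be one of $\rrel$, $\lrel$, $\jrel$. A semigroup satisfies the
corresponding condition $\min_K$ if it has no infinite strictly descending
chain of $\krel$-classes or, equivalently, if every non-empty set of
$\krel$-classes has a minimal member. One argument covers all three
conditions, and completes the proof of the Main Theorem.

\begin{thm}\label{min}
Each of $\min_R$, $\min_L$ and $\min_J$ holds in $T$ if and only if it holds
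in $S$.
\end{thm}

\begin{proof}
($\Rightarrow$) Suppose that $x_0,x_1,\dots$ is strictly descending for
$\leq_\krel^S$. Only finitely many terms lie outside $T$, and we delete them.
Using $\min_K$ in $T$, choose a term $z_0$ which is $\leq_\krel^T$-minimal
among all the terms, then a term $z_1$ which is minimal among those after
$z_0$, and so on. Part (i) of Lemma \ref{one} or \ref{two} gives $i<j$ with
$z_j\leq_\krel^T z_i$. The choice of $z_i$ forces $z_i\,\krel^T z_j$. Hence
$z_i\,\krel^S z_j$, contrary to strict descent.

($\Leftarrow$) A descending chain in $T$ also descends in $S$, so it
eventually stays in one $\krel^S$-class. By part (ii) of Lemma \ref{one} or
\ref{two}, it meets only finitely many $\krel^T$-classes.
\end{proof}

\end{document}
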